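\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the steady-state diffusion approximation\\ for $M/Ph/n+M$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
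\maketitle

\begin{abstract}
We give a short proof of the $C/\sqrt{\lambda}$ bound of Braverman and Dai for the diffusion approximation of $M/Ph/n+M$ systems in steady state, both in Wasserstein distance and for all moments. The proof uses only two derivatives of the solution to the Poisson equation, and it handles state space collapse by one exact identity. Its only outside inputs are standard facts about Markov processes, elliptic equations and Sobolev spaces. The original theorem, as printed, omits a necessary hypothesis on the test functions. We prove it with that hypothesis restored. We also prove it for all measurable test functions of polynomial growth once the lattice is smoothed out.
\end{abstract}

\section{Introduction}

The subject of this paper is the $M/Ph/n+M$ system, a standard model of a large call center. Customers arrive in a Poisson stream of rate $\lambda$ to a pool of $n$ servers. Service times are phase-type, with $d$ phases and mean $1/\mu$, and each waiting customer abandons at rate $\alpha>0$. We work in the Halfin--Whitt regime
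\begin{equation}\label{eq:HW}
n\mu=\lambda+\beta\sqrt{\lambda},\qquad \beta\in\R \text{ fixed}.
\end{equation}
Let $\tilde X^{(\lambda)}(\infty)$ be the centered and scaled vector that counts the customers in each phase in steady state. Let $Y(\infty)$ have the stationary law of the approximating piecewise Ornstein--Uhlenbeck (OU) process. The main theorem of Braverman and Dai \cite[Theorem 1]{BD} is the bound
\begin{equation}\label{eq:intro}
\abs{\E h(\tilde X^{(\lambda)}(\infty))-\E h(Y(\infty))}\le \frac{C_m}{\sqrt\lambda}
\end{equation}
for test functions $h$ that grow at most like $\abs{x}^{2m}$. It yields rates for the Wasserstein distance and for moments.

Two points about \cite{BD} affect what has to be proved. First, \eqref{eq:intro} is stated there for all locally Lipschitz $h$ with $\abs{h(x)}\le\abs{x}^{2m}$. This is false as written, because such functions can detect the lattice that carries $\tilde X^{(\lambda)}(\infty)$; see Remark~\ref{rem:printed}. The local Lipschitz constant must be controlled too, as it is in the work of Gurvich \cite[Theorem 3.2]{Gur} on which \cite{BD} builds. Theorem~\ref{thm:main} proves \eqref{eq:intro} under that hypothesis, and it identifies the extra term that appears without it.

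Second, the proof in \cite{BD} takes from \cite{Gur} a Lipschitz bound on the Hessian of the solution to the Poisson equation. No such bound holds when $d\ge2$ (Appendix~\ref{app:examples}), and an erratum \cite{GurErr} has weakened the exponent in the rate of \cite{Gur} from $1/2$ to $1/2-\epsilon$. We obtain the exponent $1/2$ without that bound.

Our proof keeps the generator approach to Stein's method \cite{Bar,Gur,BD}, and it has three components.

\textbf{Component 1.} We expand the generator to second order only. The resulting error is the change in an expected Hessian under a shift of size $1/\sqrt\lambda$. We move this shift from the Hessian onto the stationary law. Testing the balance equations with the logarithm of that law shows that the shift changes it by $O(1/\sqrt\lambda)$ in Hellinger distance. No third derivative appears.

\textbf{Component 2.} We write the state space collapse (SSC) error exactly as an expected first difference. It then has the same form as the other Taylor errors. One inequality, \eqref{eq:master}, gives both the moment bounds and the theorem. This replaces the binomial moment estimates and the recursion over moments in \cite{BD}, together with the first-moment bound imported there from \cite{DDG}.

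\textbf{Component 3.} We use an explicit Lyapunov function. It has the shape found by Dieker and Gao \cite{DG}, who obtain its matrix from an existence theorem for common quadratic Lyapunov functions. For phase-type service a diagonal matrix works, and checking this takes a few lines.

Several of the underlying ideas come from elsewhere. Smoothness under unit shifts is a familiar tool in discrete approximation. The closest work we know is that of Socoll and Barbour \cite{SB} and of Barbour, Luczak and Xia \cite{BLX}, who use it for equilibria of jump processes with smooth rates. Our proof of smoothness is a lattice version of the Fisher information estimate of Bogachev and R\"ockner \cite{BR} for invariant measures of diffusions. The multinomial structure of the queue is due to \cite{BD}, and the identity we draw from it is a Stein identity for the multinomial law; compare \cite{Loh}. The square root of the Dieker--Gao function is used in \cite{DDG}, and smoothing a fluid Lyapunov function by convolution goes back at least to \cite{DW}. For exponential service, Wasserstein and Kolmogorov bounds of the same order are proved in \cite{BDF} by one-dimensional methods.

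\subsection{Notation}
We write $\jb{x}=(1+\abs{x}^2)^{1/2}$ and use $\norm{\cdot}_r$ for the norm of $L^r(\R^d)$. The vector of ones is $e$, the unit vectors are $e^{(1)},\dots,e^{(d)}$, and $e^{(0)}=0$. For $f\in C^2(\R^d)$ we put $g_f=\abs{\nabla f}+\abs{\nabla^2f}$. The positive constants $c$ and $C$ may change between occurrences. They depend only on the parameters $(\beta,\alpha,p,\nu,P)$ and on the exponent $m$ or $k$ under discussion, never on $\lambda$, $n$ or the test function.

\subsection{Outline for Rest of Paper}
Sections~\ref{sec:models} and~\ref{sec:results} give the models and the results, and Section~\ref{sec:markov} records the transition rates. Sections~\ref{sec:coupling} and~\ref{sec:ssc} compare the two generators. Section~\ref{sec:smooth} proves the smoothness estimate, and Section~\ref{sec:proof} proves the theorem. Appendix~\ref{app:proofs} supplies the gradient and moment bounds. Appendix~\ref{app:examples} contains two counterexamples that are not used in the proof.

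\section{Models}\label{sec:models}

\subsection{The $M/Ph/n+M$ System}
Customers are served in order of arrival, and no server idles while a customer waits. On arrival, a customer receives first phase $i\in\{1,\dots,d\}$ with probability $p_i$. Once she is in service, phase $i$ lasts an exponential time of rate $\nu_i>0$. She then moves to phase $j$ with probability $P_{ij}$, or leaves with probability $P_{i0}=1-\sum_{j=1}^dP_{ij}$. As in \cite{BD}, we assume that $P_{ii}=0$, that $I-P$ is invertible, and that no phase is redundant, meaning that each is visited with positive probability. Set
\[
R=(I-P^T)\diag(\nu),\qquad \gamma=\mu R^{-1}p .
\]
Since $\gamma_i/\mu$ is the mean time a service spends in phase $i$, we have $\gamma_i>0$ and $e^T\gamma=1$.

\subsection{System Size Process and Diffusion Model}
Let $X^{(\lambda)}_i(t)$ count the phase $i$ customers present at time $t$, where a waiting customer is counted in her first phase. Put
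\[
\delta=1/\sqrt\lambda,\qquad \tilde X^{(\lambda)}(\infty)=\delta\big(X^{(\lambda)}(\infty)-n\gamma\big).
\]
The jumps of $X^{(\lambda)}$ lie in $\V=\{e^{(j)}-e^{(i)}:0\le i,j\le d,\ i\ne j\}$. Their nominal rates, divided by $\lambda$, are
\[
a_{e^{(i)}}=p_i,\qquad a_{e^{(j)}-e^{(i)}}=\gamma_i\nu_iP_{ij}/\mu\qquad(1\le i\le d,\ 0\le j\le d,\ j\neq i).
\]
We have $\sum_va_vv=p-R\gamma/\mu=0$. Because no phase is redundant,
\begin{equation}\label{eq:generate}
\text{the vectors $v$ with $a_v>0$ generate the group $\Z^d$.}
\end{equation}
The piecewise OU process solves $dY(t)=b(Y(t))\,dt+\sqrt\Sigma\,dB(t)$, where $B$ is a standard Brownian motion and
\begin{equation}\label{eq:coeff}
b(x)=-\beta p-Rx+(R-\alpha I)p\,(e^Tx)^+,\qquad \Sigma=\sum_{v\in\V}a_vvv^T .
\end{equation}
The drift is Lipschitz, and $\Sigma$ is positive definite by \eqref{eq:generate}. The generator of $Y$ is
\[
G_Yf=b^T\nabla f+\tfrac12\sum_{v\in\V}a_v\,v^T(\nabla^2f)v .
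\]
For $\mu=1$, the matrix $\Sigma$ is the one displayed in \cite{BD}, whose calculations use that normalization. For other $\mu$, the two service terms of their formula need the factor $1/\mu$ that is included in \eqref{eq:coeff}. Appendix~\ref{app:grad} shows that $Y$ has a unique stationary law, which has a positive density and finite moments.

\section{Main Results}\label{sec:results}

Let $U$ be uniform on $[-\frac12,\frac12)^d$ and independent of the queue, and define
\[
W=\tilde X^{(\lambda)}(\infty)+\delta U .
\]
Thus $W$ spreads the mass at each point of the lattice $\Lambda=\delta(\Z^d-n\gamma)$ evenly over the surrounding cell. We write $[x]$ for the center of the cell that contains $x$.

\begin{theorem}\label{thm:main}
For each integer $m>0$ there is a constant $C_m=C_m(\beta,\alpha,p,\nu,P)$ with the following properties. Let $\lambda>0$ and $n\ge1$ satisfy \eqref{eq:HW}, and let $h:\R^d\to\R$ be a Borel function with $\abs{h(x)}\le\jb{x}^{2m}$.
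\begin{enumerate}
\item[(a)] We have $\abs{\E h(W)-\E h(Y(\infty))}\le C_m/\sqrt\lambda$.
\item[(b)] If $h$ is also locally Lipschitz, with $\abs{\nabla h(x)}\le\jb{x}^{2m}$ almost everywhere, then
\[
\abs{\E h(\tilde X^{(\lambda)}(\infty))-\E h(Y(\infty))}\le \frac{C_m}{\sqrt\lambda}.
\]
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:proof}. The first two parts of the next corollary are the applications made in \cite{BD}.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:HW}.
\begin{enumerate}
\item[(a)] The Wasserstein distance between $\tilde X^{(\lambda)}(\infty)$ and $Y(\infty)$ is at most $C_1/\sqrt\lambda$.
\item[(b)] Their mixed moments of any fixed order differ by at most $C/\sqrt\lambda$.
\item[(c)] For every $h$ with $\abs{h(x)}\le\jb{x}^{2m}$, we have $\abs{\E h(\tilde X^{(\lambda)}(\infty))-\E h([Y(\infty)])}\le C/\sqrt\lambda$.
\end{enumerate}
\end{corollary}
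\begin{proof}
Apply Theorem~\ref{thm:main}(b) to $h-h(0)$ with $h$ $1$-Lipschitz, and to constant multiples of monomials. For (c), apply Theorem~\ref{thm:main}(a) to a constant multiple of $h([\cdot])$, and note that $[W]=\tilde X^{(\lambda)}(\infty)$.
\end{proof}

\begin{remark}\label{rem:printed}
The gradient condition in Theorem~\ref{thm:main}(b) cannot simply be dropped. The function
\[
h_\epsilon(x)=\min\{1,\ \abs{x}^{2m},\ \operatorname{dist}(x,\Lambda)/\epsilon\}
\]
is Lipschitz, is bounded by $\abs{x}^{2m}$, and vanishes on $\Lambda$. As $\epsilon\downarrow0$, the left side of \eqref{eq:intro} for $h_\epsilon$ tends to $\E\min\{1,\abs{Y(\infty)}^{2m}\}$, a positive number that does not depend on $\lambda$. Allowing the constant to depend on $h$ does not help (Appendix~\ref{app:examples}).

On the other hand, part (a) gives
\[
\E h(\tilde X^{(\lambda)}(\infty))-\E h(Y(\infty))=\E\big[h(\tilde X^{(\lambda)}(\infty))-h(W)\big]+O(1/\sqrt\lambda),
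\]
uniformly over the class of test functions in \cite{BD}. So \eqref{eq:intro} holds on a subclass if and only if the cell-averaging term on the right is $O(1/\sqrt\lambda)$ on that subclass. In this sense Theorem~\ref{thm:main} contains every valid case of the printed statement.
\end{remark}

\begin{remark}\label{rem:range}
Each $n\ge1$ determines one $\lambda$ through \eqref{eq:HW}, and $\lambda\to\infty$ with $n$. Hence $\delta\le C$, and only finitely many systems have $\delta$ above a given positive threshold. In particular, for $y$ in the cube $\K=[-\delta,\delta]^d$, the quantities $\jb{\tilde X^{(\lambda)}(\infty)}$, $\jb{W}$ and $\jb{W+y}$ are within constant factors of one another.
\end{remark}

\section{Markov Representation}\label{sec:markov}

The numbers in service in each phase, together with the ordered list of first phases of the waiting customers, form a continuous-time Markov chain. It is irreducible on the states reachable from the empty state. No customer stays longer than her patience time plus her service time. So, starting from empty, the total population is stochastically dominated at all times by a Poisson variable of mean $\lambda(1/\alpha+1/\mu)$. The chain is therefore positive recurrent, and for each fixed $\lambda$ the stationary population has moments of all orders.

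From now on $X$, $Q$ and $Z=X-Q$ denote the stationary vectors of customers in the system, in the queue and in service. We write $\tilde X=\delta(X-n\gamma)$ and $L=e^TQ$, so that $\delta L=(e^T\tilde X)^+$. The rate $r_v$ at which $X$ jumps by $v$ is given, for distinct $i,j\ge1$, by
\[
r_{e^{(i)}}=\lambda p_i,\qquad r_{e^{(j)}-e^{(i)}}=\nu_iP_{ij}Z_i,\qquad r_{-e^{(i)}}=\nu_iP_{i0}Z_i+\alpha Q_i .
\]
Let $F:\Z^d\to\R$ satisfy $\E[\jb{X}\abs{F(X)}]<\infty$. Multiply the balance equations of the chain by $F$ and sum. The total jump rate grows linearly in $X$, so the sums converge absolutely, and we obtain
\begin{equation}\label{eq:bar}
\sum_{v\in\V}\E\big[r_v\,(F(X+v)-F(X))\big]=0 .
\end{equation}

Define $s_v$ by $r_v=a_v/\delta^2+s_v/\delta$. By \eqref{eq:HW}, $\delta(Z-\lambda\gamma/\mu)=\tilde X-\delta Q+\beta\gamma/\mu$. Also $0\le\delta Q_i\le(e^T\tilde X)^+$ and $\sum_vs_vv=\delta(\lambda p-RZ-\alpha Q)$. It follows that
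\begin{equation}\label{eq:s}
\abs{s_v}+\delta\abs{Q}\le C\jb{W},\qquad \sum_{v\in\V}s_vv=b(\tilde X)+\delta(R-\alpha I)(Q-pL).
\end{equation}

\section{The Generator Coupling}\label{sec:coupling}

\subsection{Poisson Equation}
We need only the following integral bound on two derivatives. It is proved in Appendix~\ref{app:grad}.

\begin{lemma}\label{lem:poisson}
Let $h\in C_c^\infty(\R^d)$ satisfy $\abs{h(x)}\le\jb{x}^{2m}$. There is an $f\in C^2(\R^d)$ such that
\[
G_Yf=h-\E h(Y(\infty)),\qquad \abs{f(x)}\le C\jb{x}^{2m},\qquad \norm{\jb{\cdot}^{-(2m+3)}g_f}_{4d}\le C .
\]
\end{lemma}

\subsection{Taylor Expansion}
Call $f\in C^2(\R^d)$ \emph{tempered} if $(\abs{f}+g_f)\jb{\cdot}^{-N}$ is integrable for some $N$. The function in Lemma~\ref{lem:poisson} is tempered, by H\"older's inequality. For fixed $\lambda$, the density of $W$ decays faster than any power. So for tempered $f$, all expectations in this section and the next converge absolutely. Define
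\[
\Err(f)=\sup_{y\in\K}\abs{\E\nabla^2f(W+y)-\E\nabla^2f(W)}+\delta\sup_{y\in\K}\E\big[\jb{W}\,g_f(W+y)\big].
\]

\begin{lemma}\label{lem:taylor}
For tempered $f$,
\begin{equation}\label{eq:taylor}
\abs{\E G_Yf(W)+\delta\,\E\big[\nabla f(W)^T(R-\alpha I)(Q-pL)\big]}\le C\Err(f).
\end{equation}
\end{lemma}
\begin{proof}
Taylor's formula gives $f(W+\delta v)-f(W)=\delta v^T\nabla f(W)+\delta^2H_v$, where
\[
H_v=\int_0^1(1-t)\,v^T\nabla^2f(W+t\delta v)\,v\,dt .
\]
Apply \eqref{eq:bar} to $F(x)=\E f(\delta(x-n\gamma+U))$. Since $\sum_va_vv=0$, the result is
\[
0=\E\Big[\nabla f(W)^T\sum_vs_vv\Big]+\sum_va_v\E H_v+\delta\sum_v\E[s_vH_v].
\]
In the first term, substitute \eqref{eq:s} and replace $b(\tilde X)$ by $b(W)$, at a cost of at most $C\delta\,\E g_f(W)$. In the second, replace $\E H_v$ by $\frac12\E[v^T\nabla^2f(W)v]$, at a cost of at most $C\Err(f)$. The third term is at most $C\Err(f)$ in absolute value, by \eqref{eq:s}.
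\end{proof}

\section{State Space Collapse}\label{sec:ssc}

It remains to remove the term containing $Q-pL$ from \eqref{eq:taylor}.

\begin{lemma}\label{lem:ssc}
For $F:\Z^d\to\R$ of polynomial growth and $1\le i\le d$,
\begin{equation}\label{eq:ssc}
\E\big[(Q_i-p_iL)F(X)\big]=p_i\sum_{j=1}^d\E\big[Q_j\big(F(X+e^{(i)}-e^{(j)})-F(X)\big)\big].
\end{equation}
Consequently, every tempered $f$ satisfies
\begin{equation}\label{eq:master}
\abs{\E G_Yf(W)}\le C\Err(f).
\end{equation}
\end{lemma}
\begin{proof}
Start the system empty. Fix a time $t$, a finite set $S$ of arrival indices, and a vector $z$. Consider the event that at time $t$ the waiting customers are exactly those in $S$ and the vector in service is $z$. A first phase plays no role before service begins. So changing the first phases of the customers in $S$ does not affect whether this event occurs, and the event is independent of those phases. Letting $t\to\infty$, we see that, given $(Z,L)$, the vector $Q$ is multinomial with parameters $(L,p)$.

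Condition on $(Z,L)$. If $L=0$, both sides of \eqref{eq:ssc} vanish. Otherwise let $Q'$ be multinomial with parameters $(L-1,p)$. The multinomial formula gives $\E[Q_j\phi(Q)]=Lp_j\E\phi(Q'+e^{(j)})$ for every $\phi$. Therefore
\[
\E[Q_iF(X)]=Lp_i\,\E F(Z+Q'+e^{(i)})=p_i\sum_j\E\big[Q_jF(X+e^{(i)}-e^{(j)})\big].
\]
Subtract $p_iL\,\E F(X)$ and remove the conditioning to get \eqref{eq:ssc}.

Now let $\phi_i$ be the $i$th coordinate of $(R-\alpha I)^T\nabla f$, and take $F(x)=\E\phi_i(\delta(x-n\gamma+U))$. The term to be removed from \eqref{eq:taylor} equals
\[
\sum_{i,j}p_i\,\E\big[\delta Q_j\big(\phi_i(W+\delta e^{(i)}-\delta e^{(j)})-\phi_i(W)\big)\big].
\]
Write each difference as the integral of $\nabla\phi_i$ along a segment, and use $\delta Q_j\le C\jb{W}$. This bounds the sum by $C\Err(f)$.
\end{proof}

\section{Smoothness of the Stationary Distribution}\label{sec:smooth}

Applying \eqref{eq:master} to a Lyapunov function gives the following moment bounds; see Appendix~\ref{app:mom}.

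\begin{lemma}\label{lem:moments}
For each integer $k\ge1$, we have $\E\jb{W}^k\le C$.
\end{lemma}

The next lemma takes the place of a bound on third derivatives.

\begin{lemma}\label{lem:smooth}
The density $\rho$ of $W$ satisfies
\[
\sup_{y\in\K}\norm{\sqrt{\rho(\cdot-y)}-\sqrt\rho}_2\le C\delta,\qquad \norm{\rho}_{d/(d-1)}\le C,
\]
where $d/(d-1)=\infty$ if $d=1$.
\end{lemma}
\begin{proof}
Let $\pi(x)=\Prob(X=x)$ for $x\in\Z^d$, and let $u=\sqrt\pi$. Define
\[
D_v=\Big(\sum_{x\in\Z^d}(u(x+v)-u(x))^2\Big)^{1/2},\qquad D=\max_{v\in\V}D_v,\qquad \eta_v=\frac{u(X+v)}{u(X)}-1 .
\]
Since $\sum_xu(x)^2=1$, we have $\E\eta_v=-D_v^2/2$ and $\E\eta_v^2\le D_v^2$. Since $D_{-v}=D_v$ and $D_{v+v'}\le D_v+D_{v'}$, property \eqref{eq:generate} gives $\sum_va_vD_v^2\ge cD^2$.

Apply \eqref{eq:bar} with $F=\log u$ on the support of $\pi$ and $F=0$ elsewhere. This is allowed because $\pi\abs{\log\pi}\le\sqrt\pi$ and $\pi$ decays faster than any power. Almost surely, $r_v>0$ implies $u(X+v)>0$. Using $\log(1+\eta)\le\eta$, we get
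\[
0\le\sum_v\E[r_v\eta_v]=-\frac1{2\delta^2}\sum_va_vD_v^2+\frac1\delta\sum_v\E[s_v\eta_v]\le-c\,\frac{D^2}{\delta^2}+C\,\frac D\delta .
\]
The last step uses the Cauchy--Schwarz inequality and $\E s_v^2\le C$, which follows from \eqref{eq:s} and Lemma~\ref{lem:moments}. Hence $D\le C\delta$.

On the cell centered at $\delta(x-n\gamma)$, the density $\rho$ equals $\delta^{-d}\pi(x)$. For $\abs{t}\le1$, a shift by $t\delta e^{(i)}$ therefore changes $\sqrt\rho$ by $\abs{t}^{1/2}D_{e^{(i)}}$ in $L^2$. The first claim follows by shifting one coordinate at a time.

The distributional derivative $\partial_i\rho$ is a measure of total variation
\[
\abs{\partial_i\rho}(\R^d)=\delta^{-1}\sum_x\abs{\pi(x+e^{(i)})-\pi(x)}\le 2D/\delta\le C .
\]
The second claim follows from the Sobolev inequality $\norm{\rho}_{d/(d-1)}\le C\sum_i\abs{\partial_i\rho}(\R^d)$, which holds for every integrable function of bounded variation \cite[Section 5.6]{EG}.
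\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is a bound on the total variation of the finite signed measure $\jb{x}^{2m}\big(\Prob(W\in dx)-\Prob(Y(\infty)\in dx)\big)$. It therefore suffices to consider $h\in C_c^\infty(\R^d)$. Take $f$ from Lemma~\ref{lem:poisson}. By \eqref{eq:master},
\[
\abs{\E h(W)-\E h(Y(\infty))}=\abs{\E G_Yf(W)}\le C\Err(f),
\]
so we must show that $\Err(f)\le C\delta$.

Write $g_f=\jb{\cdot}^{2m+3}\psi$, where $\norm{\psi}_{4d}\le C$, and let $y\in\K$. H\"older's inequality and Lemma~\ref{lem:smooth} give $\E\psi(W+y)^4\le\norm{\psi}_{4d}^4\norm{\rho}_{d/(d-1)}\le C$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:moments} then give
\begin{equation}\label{eq:L2}
\E g_f(W+y)^2\le C .
\end{equation}
Together with $\E\jb{W}^2\le C$, this bounds the second term of $\Err(f)$ by $C\delta$. For the first term, put $\rho_y=\rho(\cdot-y)$. By Lemma~\ref{lem:smooth} and \eqref{eq:L2},
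\[
\abs{\int\nabla^2f\,(\rho_y-\rho)\,dx}\le\norm{\sqrt{\rho_y}-\sqrt\rho}_2\,\norm{g_f\,(\sqrt{\rho_y}+\sqrt\rho)}_2\le C\delta .
\]
This proves (a). Under the hypothesis of (b), $\abs{h(W)-h(\tilde X)}\le C\delta\jb{W}^{2m}$. So (b) follows from (a) and Lemma~\ref{lem:moments}.
\end{proof}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{A Lyapunov Function}

\begin{lemma}\label{lem:lyap}
There is a smooth $V\ge1$ with $c\jb{x}\le V(x)\le C\jb{x}$ such that, for each integer $k\ge1$,
\[
g_{V^k}\le CV^{k-1},\qquad G_YV^k\le-cV^k+C .
\]
\end{lemma}
\begin{proof}
Let $\Gamma=\diag(\gamma)$. For $x\in\R^d$, put $s=e^Tx$, $z=x-ps^+$ and $w=\Gamma^{-1}z$. At points where $s\neq0$, a dot denotes the derivative along the vector field $b(x)+\beta p=-Rz-\alpha ps^+$. Expanding the squares shows that
\begin{equation}\label{eq:dirichlet}
2w^TR\Gamma w=\sum_{i,j=1}^d\gamma_i\nu_iP_{ij}(w_i-w_j)^2+\sum_{i=1}^d\big(\gamma_i\nu_iP_{i0}+(R\gamma)_i\big)w_i^2 .
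\end{equation}
This identity holds for any substochastic matrix $P$, with $R$ and $P_{i0}$ defined from $P$ as before. We claim that the derivative of $z^T\Gamma^{-1}z$ is at most $-c\abs{z}^2$.

If $s<0$, then $\dot z=-Rz$, and the derivative is $-2w^TR\Gamma w$. Since $R\gamma=\mu p$, the right side of \eqref{eq:dirichlet} equals $\mu\,w^T\Sigma w\ge c\abs{z}^2$.

If $s>0$, then $\dot z=-\hat Rz$, where $\hat R=(I-pe^T)R=(I-\hat P^T)\diag(\nu)$ and $\hat P_{ij}=P_{ij}+P_{i0}p_j$. The matrix $\hat P$ restarts each completed service, so it is stochastic and irreducible. Also $\hat R\gamma=0$. In \eqref{eq:dirichlet} for $\hat P$, the second sum therefore vanishes, and the first is zero only for constant $w$. But $\gamma^Tw=e^Tz=0$, and the form is positive definite on this subspace. This proves the claim.

Let $H(x)=(s^+)^2+\kappa z^T\Gamma^{-1}z$. Since $\dot s=-e^TRz-\alpha s^+$, a large fixed $\kappa$ gives
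\[
\dot H\le-2\alpha(s^+)^2+Cs^+\abs{z}-c\kappa\abs{z}^2\le-c\abs{x}^2 .
\]
The function $\Phi=\sqrt H$ is a norm of the Lipschitz map $x\mapsto(s^+,z)$. So it is Lipschitz, it is comparable to $\abs{x}$, and it satisfies $b^T\nabla\Phi\le-c\abs{x}+C$ almost everywhere.

Take $V=1+\Phi*\zeta$, where $\zeta$ is a smooth probability density on the unit ball. Then $V$ is comparable to $\jb{x}$, and $g_V\le C$. Since $b$ is Lipschitz and $\nabla\Phi$ is bounded, we still have $b^T\nabla V\le-cV+C$. The chain rule now gives $g_{V^k}\le CV^{k-1}$ and $G_YV^k\le-cV^k+CV^{k-1}$. Finally, the term $CV^{k-1}$ is at most $(c/2)V^k$ plus a constant.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:poisson} (Gradient Bounds)}\label{app:grad}

We use three standard results.
\begin{enumerate}
\item[(i)] \cite[Theorems 4.2 and 6.1]{MT}. Suppose that compact sets are petite for a skeleton chain of $Y$. Suppose also that a $C^2$ function $\bar V\ge1$ tends to infinity and satisfies $G_Y\bar V\le-c\bar V+C$. Then $Y$ has a unique stationary law, $\E\bar V(Y(\infty))<\infty$, and
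\[
\abs{\E_xh(Y(t))-\E h(Y(\infty))}\le Ce^{-ct}\bar V(x)\qquad\text{whenever }\abs{h}\le\bar V .
\]
\item[(ii)] \cite[Theorem 6.13]{GT}. On a ball, the equation $G_Yu=\phi$, with Lipschitz $\phi$ and continuous boundary data, has a solution that is $C^2$ inside and continuous on the closure.
\item[(iii)] \cite[Theorem 9.11]{GT}. Let $B_t$ be the ball of radius $t$ about $0$, and let $1<r<\infty$. If $u\in C^2(\bar B_2)$ solves $\frac12\operatorname{tr}(\Sigma\nabla^2u)+\tilde b^T\nabla u=\phi$ with $\abs{\tilde b}\le M$, then
\[
\norm{g_u}_{L^r(B_1)}\le C(d,r,\Sigma,M)\big(\norm{u}_{L^r(B_2)}+\norm{\phi}_{L^r(B_2)}\big).
\]
\end{enumerate}

Because $b$ is Lipschitz, $Y$ is Feller, and by Girsanov's theorem the law of $Y(1)$ is equivalent to Lebesgue measure from every starting point. Compact sets are therefore petite for the unit-time skeleton \cite[Proposition 6.2.8]{MTbook}. So (i) applies with $\bar V=V^k$ for every $k$. In particular, $Y(\infty)$ has a positive density and finite moments.

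\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Let $\bar h=h-\E h(Y(\infty))$ and
\[
f(x)=-\int_0^\infty\E_x\bar h(Y(t))\,dt .
\]
By (i) and the Feller property, $f$ is continuous and $\abs{f(x)}+\abs{\bar h(x)}\le C\jb{x}^{2m}$. By the Markov property, $f(Y(t))-\int_0^t\bar h(Y(s))\,ds$ is a martingale. On any ball, let $u$ be the solution from (ii) of $G_Yu=\bar h$ with boundary values $f$. If $\tau$ is the exit time from the ball, It\^o's formula and optional stopping give
\[
u(x)=\E_x\Big[f(Y(\tau))-\int_0^\tau\bar h(Y(s))\,ds\Big]=f(x).
\]
Thus $f\in C^2(\R^d)$ and $G_Yf=\bar h$.

To bound $g_f$ we rescale, as in \cite{Gur}, so that the drift becomes bounded. Let $r=4d$, $T\ge1$ and $\abs{x}\le2T$. On $B_2$, the function $u(y)=f(x+y/T)$ solves the equation in (iii) with
\[
\tilde b(y)=T^{-1}b(x+y/T),\qquad \phi(y)=T^{-2}\bar h(x+y/T).
\]
Here $\abs{\tilde b}\le C$ and $\abs{u}+\abs{\phi}\le CT^{2m}$. Hence $\int_{B_1}g_f(x+y/T)^r\,dy\le CT^{(2m+2)r}$. Integrating over $\abs{x}\le2T$ gives
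\[
\int_{B_T}g_f^r\,dx\le CT^{(2m+2)r+d}.
\]
Summing over dyadic shells, we conclude that $\int g_f^r\jb{x}^{-(2m+3)r}dx\le C\sum_{j\ge0}2^{j(d-r)}\le C$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:moments} (Moment Bounds)}\label{app:mom}

Apply \eqref{eq:master} to $f=V^k$. By Lemma~\ref{lem:lyap},
\[
c\,\E\jb{W}^k\le C+\abs{\E G_YV^k(W)}\le C+C\,\E\jb{W}^{k-1}+C\delta\,\E\jb{W}^k .
\]
All of these moments are finite. We have $C\jb{x}^{k-1}\le(c/3)\jb{x}^k+C'$ for a suitable constant $C'$. So when $C\delta\le c/3$, the last two terms can be absorbed into the left side. By Remark~\ref{rem:range}, only finitely many systems remain, and each has finite moments. \qed

\section{Two Counterexamples}\label{app:examples}

\paragraph{A constant depending on $h$.}
Put $\Delta_\lambda(h)=\E h(Y(\infty))-\E h(\tilde X^{(\lambda)}(\infty))$. We choose inductively disjoint unit balls $A_j\subset\{\abs{x}\ge j\}$, rates $\lambda_j$, and Lipschitz functions $0\le h_j\le1$ supported in $A_j$.

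First take $A_j$ so far out that $\Prob(\tilde X^{(\lambda_i)}(\infty)\in A_j)\le2^{-j}/\sqrt{\lambda_i}$ for all $i<j$. By Corollary~\ref{cor:main}(a), there is a $K_j$ with $\abs{\Delta_\lambda(h_1+\dots+h_{j-1})}\le K_j/\sqrt\lambda$ for all $\lambda$. Since $Y(\infty)$ has a positive density, we can take $\lambda_j$ large, and then $h_j$ vanishing on the corresponding lattice, so that $\E h_j(Y(\infty))>(K_j+j+1)/\sqrt{\lambda_j}$.

The sum $h=\sum_jh_j$ is locally Lipschitz and satisfies $\abs{h(x)}\le\abs{x}^{2m}$. Yet $\sqrt{\lambda_j}\,\Delta_{\lambda_j}(h)\ge j$ for every $j$.

\paragraph{A Hessian that is not Lipschitz.}
The following is the classical example. For $d\ge2$, let
\[
u(x)=\tfrac12(x_1^3-3x_1x_2^2)\log(x_1^2+x_2^2).
\]
Then $u\in C^2$, and its Laplacian $6(x_1^3-3x_1x_2^2)/(x_1^2+x_2^2)$ is Lipschitz. However, $\partial_{11}u(te^{(1)})=6t\log\abs{t}+5t$ is not Lipschitz.

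Take $x_0\ne0$ and a cutoff $\chi\in C_c^\infty(\R^d\setminus\{0\})$ that equals one near $x_0$. Put $f(x)=\chi(x)\,u(\Sigma^{-1/2}(x-x_0))$. Then $h=G_Yf$ is Lipschitz, has compact support away from the origin, and satisfies $\E h(Y(\infty))=0$. A small multiple of $h$ is thus an admissible test function in \cite[Lemma 1]{BD}, but the corresponding solution of the Poisson equation does not have a locally Lipschitz Hessian.

\begin{thebibliography}{99}

\bibitem{Bar} A.~D. Barbour. Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} 84 (1990), 297--322.

\bibitem{BLX} A.~D. Barbour, M.~J. Luczak and A.~Xia. Multivariate approximation in total variation, I: equilibrium distributions of Markov jump processes. \emph{Ann. Probab.} 46 (2018). arXiv:1512.07400.

\bibitem{BR} V.~I. Bogachev and M.~R\"ockner. Regularity of invariant measures on finite and infinite dimensional spaces and applications. \emph{J. Funct. Anal.} 133 (1995), 168--223.

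\bibitem{BD} A.~Braverman and J.~G. Dai. Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems. \emph{Ann. Appl. Probab.} 27 (2017), 550--581. Statements are quoted from arXiv:1503.00774.

\bibitem{BDF} A.~Braverman, J.~G. Dai and J.~Feng. Stein's method for steady-state diffusion approximations: an introduction through the Erlang-A and Erlang-C models. \emph{Stoch. Syst.} 6 (2016), 301--366.

\bibitem{DDG} J.~G. Dai, A.~B. Dieker and X.~Gao. Validity of heavy-traffic steady-state approximations in many-server queues with abandonment. \emph{Queueing Syst.} 78 (2014), 1--29.

\bibitem{DG} A.~B. Dieker and X.~Gao. Positive recurrence of piecewise Ornstein--Uhlenbeck processes and common quadratic Lyapunov functions. \emph{Ann. Appl. Probab.} 23 (2013), 1291--1317.

\bibitem{DW} P.~Dupuis and R.~J. Williams. Lyapunov functions for semimartingale reflecting Brownian motions. \emph{Ann. Probab.} 22 (1994), 680--702.

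\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{Gur} I.~Gurvich. Diffusion models and steady-state approximations for exponentially ergodic Markovian queues. \emph{Ann. Appl. Probab.} 24 (2014), 2527--2559.

\bibitem{GurErr} I.~Gurvich. Erratum: Diffusion models and steady-state approximations for exponentially ergodic Markovian queues. \emph{Ann. Appl. Probab.} 33 (2023), 5810--5815.

\bibitem{Loh} W.-L. Loh. Stein's method and multinomial approximation. \emph{Ann. Appl. Probab.} 2 (1992), 536--554.

\bibitem{MT} S.~P. Meyn and R.~L. Tweedie. Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes. \emph{Adv. in Appl. Probab.} 25 (1993), 518--548.

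\bibitem{MTbook} S.~P. Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem{SB} S.~N. Socoll and A.~D. Barbour. Translated Poisson approximation to equilibrium distributions of Markov population processes. arXiv:0902.0884, 2009.

\end{thebibliography}
\end{document}
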